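\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kk}{\mathbf k}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tLa}{\widetilde\Lambda}
\newcommand{\de}{\mathfrak d}
\newcommand{\tde}{\widetilde{\mathfrak d}}
\newcommand{\tb}{\widetilde{\mathsf b}}
\newcommand{\tB}{\widetilde{\mathsf B}}
\newcommand{\sd}{\mathsf d}
\newcommand{\sh}{\mathsf h}
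\newcommand{\um}{{\underline m}}
\newcommand{\rr}{\mathbf r}
\newcommand{\hM}{\widehat M}
\newcommand{\hD}{\widehat\triangle_0}
\newcommand{\hconv}{\mathbin{\nabla}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\bb}{\mathtt b}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\pair}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bnum}{\begin{enumerate}[{\rm (i)}]}
\newcommand{\bna}{\begin{enumerate}[{\rm (a)}]}
\newcommand{\ee}{\end{enumerate}}

\title[Generic modules and R-matrices]{Generic modules and R-matrices for cuspidal modules over quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kashiwara and Oh reads the $\de$-invariant of two cuspidal modules attached to a Dynkin quiver from the inverse $t$-quantized Cartan matrix, and describes the head and the length of their convolution product. We give a short proof of the formula and of the description of the head, uniform in the type and the base field. It rests on the multiplicity of a single word in the character of a module. One of their assertions on the length fails in types $E_7$ and $E_8$. We give a counterexample, prove that assertion in all other types, and obtain a criterion for length two in every type.
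\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a complex simple Lie algebra $\g$. The deformation $\mathsf C(q,t)$ of its Cartan matrix, due to Frenkel and Reshetikhin \cite{FR98}, has two specializations that govern R-matrices. At $t=1$ its inverse records the poles of R-matrices between fundamental modules of the quantum affine algebra (see \cite{Fuj22} for type $ADE$). At $q=1$ one gets the \emph{$t$-quantized Cartan matrix} \cite{KO23}, whose symmetrized inverse we denote by $\tB(t)$. This second matrix is tied to the quiver Hecke algebra $R$ of $\g$ \cite{KL09,KL11,R08}.

A Dynkin quiver $Q$ of type $\g$ determines a partial order $\prec$ on the positive roots, and a \emph{cuspidal} $R$-module $S(\be)$ for each positive root $\be$. Every simple $R$-module is the head of an ordered convolution product of these \cite{McN15,BKM14}. The failure of $S(\al)$ and $S(\be)$ to commute is measured by an integer $\de(S(\al),S(\be))$, defined through the degrees of their R-matrices. Kashiwara and Oh \cite{KO24} computed this integer in terms of the positions of $\al$ and $\be$ in the Auslander--Reiten (AR) quiver $\Gamma_Q$. They also related the composition length of $S(\al)\circ S(\be)$ to combinatorial \emph{degree polynomials} $\de_{i,j}(t)$, recalled in \S\ref{ss:stat}. In type $ADE$ they rely on earlier results, among them \cite{Fuj22,Oh19}. In the other types they fold AR-quivers, list the relative positions of two roots, and treat these positions separately.

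Here we prove the following form of their theorem, over any field.

\smallskip
\noindent\textbf{Main Theorem.}
{\it Let $Q$ be a Dynkin quiver of any finite type, and let $\al,\be$ be the positive roots at the vertices $(i,p),(j,s)$ of $\Gamma_Q$. Then
\begin{equation}\label{eq:main}
\de(S(\al),S(\be))=\text{the coefficient of $t^{|p-s|-1}$ in $\tB_{i,j}(t)$.}
\end{equation}
Suppose that $\be\not\preceq\al$. Let $c$ be the coefficient of $t^{|p-s|-1}$ in $\de_{i,j}(t)$, and let $\ell$ be the composition length of $S(\al)\circ S(\be)$.
\bna
\item The exponent $\operatorname{hd}_Q\pair{\al,\be}$ of {\rm\S\ref{ss:stat}} is well defined. The head of $S(\al)\circ S(\be)$ is the simple module with this exponent, and is a convolution product of mutually commuting cuspidal modules.
\item If $c>\max(\sd_i,\sd_j)$ and $\g$ is not of type $E_7$ or $E_8$, then $\ell>2$.
\item If $c=\max(\sd_i,\sd_j)$, then $\ell=2$.
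\item If $c=0$, then $\ell=1$.
\item In every type, $\ell=2$ if and only if $\de(S(\al),S(\be))=\max(\sd_i,\sd_j)$, or else $\g$ is of type $G_2$, both roots are short and $\de(S(\al),S(\be))=2$.
\ee}
\smallskip

The Main Theorem of \cite{KO24}, which we quote from the arXiv version, consists of \eqref{eq:main} and (a)--(d), with no restriction on the type in (b). \emph{Without the restriction, {\rm(b)} is false}: Example~\ref{ex:E7} has $c\ge2$ and $\ell=2$ in both $E_7$ and $E_8$. The additional statement (e) decides, in those two types as well, for which pairs $\ell>2$.

The proof of \eqref{eq:main}, (a), (c) and (d) has three steps and does not distinguish types.
\begin{enumerate}[(1)]
\item The multiplicity $\chi$ of the word sorted along the Coxeter element is multiplicative, up to a power of $q$ given by the Euler form of $Q$. In each weight exactly one simple module has $\chi\ne0$. We call it \emph{generic}. The cuspidal modules are generic.
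\item Applying $\chi$ to the cokernel of a normalized R-matrix bounds its degree from below, with equality exactly when the head is generic.
\item The bound is linear in the weights, so the reverse inequality follows by induction along the convex order.
\end{enumerate}
Only (b) and (e), whose statements depend on the type, need the explicit entries of $\tB(t)$.

The function $\chi$ is not new. On the Grothendieck ring it is Feigin's homomorphism for a Coxeter word, and on the Hall algebra it is the integration map; see \cite{Rei01a,BR15,Fu17}. Our use of it imitates that of Whittaker functionals for $p$-adic $GL_n$ \cite{BZ77}. The heads in (a) correspond to the generic extensions of quiver representations \cite{Rei01b}, whose relation to products of simple $R$-modules is studied in \cite{Bi21}. The general facts on R-matrices that we use come from \cite{KKKO15,KKKO18,KP18,KKOP21}, and the composite map in Proposition~\ref{prop:long} is of the kind used in \cite{KO24}.

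Other tools for computing $\de$ have appeared since \cite{KO24}. Reflection functors now exist in all types \cite{KKOP23,KKOP25,Mur25}, and they move a pair of roots to one containing a simple root. Pole orders of R-matrices have been identified with $E$- and $F$-invariants \cite{Fuj26,CFM26}. Oh \cite{Oh26} extends \eqref{eq:main} to Kirillov--Reshetikhin modules by folding $F$-invariants. These theories reach well beyond cuspidal modules, and none of them is needed below. Nor do we use geometry, quantum affine algebras, or any result proved in \cite{KO24}.

Section~\ref{sec:back} fixes the combinatorial notation, and Section~\ref{sec:cartan} expresses $\tB(t)$ through the Euler form. Section~\ref{sec:R} recalls R-matrices and introduces generic modules. Section~\ref{sec:cusp} proves \eqref{eq:main}, (a), (c) and (d). Section~\ref{sec:length} proves (b) and (e) and gives the counterexample.

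\begin{convention}
Dynkin diagrams carry Bourbaki's numbering. Modules are graded and, apart from affinizations, finite-dimensional. Isomorphisms and composition factors are taken up to grading shift, except in formulas involving $q$.
\end{convention}

\section{Backgrounds}\label{sec:back}

\subsection{Finite Cartan data}
Let $\mathsf C=(\mathsf c_{i,j})_{i,j\in I}$ be the Cartan matrix of $\g$. We write $\Phi\supset\Phi^+$ for the roots and the positive roots, and $\al_i$, $\varpi_i$, $s_i$ for the simple roots, fundamental weights and simple reflections. Put $\sd_\be=(\be,\be)/2$, normalized to be $1$ on short roots, and $\sd_i=\sd_{\al_i}$. Thus $\mathsf c_{i,j}=(\al_i,\al_j)/\sd_i$. Non-proportional roots satisfy
\begin{equation}\label{eq:roots}
(\be,\ga)\in\{0,\pm\max(\sd_\be,\sd_\ga)\}.
\end{equation}
Let $d(i,j)$ be the distance in the Dynkin diagram and $\sh$ the Coxeter number. Define $i^*$ by $w_0\al_i=-\al_{i^*}$.

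\subsection{Dynkin quivers and convex orders}
A Dynkin quiver $Q$ is given by a height function $\xi\colon I\to\Z$ with $|\xi_i-\xi_j|=1$ whenever $d(i,j)=1$. A \emph{source} is a vertex $i$ higher than its neighbors. Lowering $\xi_i$ by $2$ then gives a quiver $s_iQ$. Two height functions of the same parity are related by such moves and their inverses.

A reduced expression $w_0=s_{i_1}\cdots s_{i_r}$ is \emph{adapted} if each $i_k$ is a source of $s_{i_{k-1}}\cdots s_{i_1}Q$. It gives an \emph{adapted order} $\be_1<\dots<\be_r$ on $\Phi^+$, where $\be_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$. We write $\al\prec\be$ if $\al<\be$ in every adapted order.

Fix a total order $\lhd$ on $I$ along which $\xi$ weakly decreases. Let $\tau=\tau_Q$ be the product of the $s_i$ in this order. Put $\hD=\{(i,p)\mid p\equiv\xi_i \bmod 2\}$ and
\[
\rho(i,p)=\rho_Q(i,p)=\tau^{(\xi_i-p)/2}(1-\tau)\varpi_i\qquad((i,p)\in\hD).
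\]
This is a root of the same length as $\al_i$.

\begin{proposition}[\cite{HL15,KO23}]\label{prop:AR}\hfill
\bnum
\item $\rho$ maps $\Gamma_Q=\{(i,p)\in\hD\mid \xi_i\ge p>\xi_{i^*}-\sh\}$ bijectively onto $\Phi^+$, and $\rho(i^*,p-\sh)=-\rho(i,p)$.
\item On $\Gamma_Q$ we have $\rho(i,p)\preceq\rho(j,s)$ if and only if $p-s\ge d(i,j)$. The adapted orders are the linear extensions of $\prec$.
\item For a source $i$, we have $\tau_{s_iQ}=s_i\tau_Qs_i$ and $\rho_{s_iQ}=s_i\rho_Q$.
\item $\rho(j,s+1)+\rho(j,s-1)=-\sum_{k\ne j}\mathsf c_{k,j}\,\rho(k,s)$.
\ee
\end{proposition}

The quiver $Q^\rev$ with height function $-\xi$ has Coxeter element $\tau^{-1}$, and $\rho_{Q^\rev}(k,-u)=\rho_Q(k^*,u+2-\sh)$. Hence passing to $Q^\rev$ reverses $\prec$ and moves the roots in row $k$ to row $k^*$.

\subsection{Statistics}\label{ss:stat}
We follow \cite{Oh19,KO24}. An \emph{exponent} is a family $\um=(m_\ga)\in\Z_{\ge0}^{\Phi^+}$, and its weight is $\sum m_\ga\ga$. Take an adapted order and two distinct exponents of equal weight. We write $\um'<^\bb\um$ if $m'_\ga<m_\ga$ both at the first and at the last root $\ga$ where they differ. We write $\um'\prec^\bb\um$ if this holds for every adapted order. The minimal exponents for $\prec^\bb$ are called \emph{$Q$-simple}.

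For $\be\not\preceq\al$, the \emph{pair} $\pair{\al,\be}$ is the exponent equal to $1$ at $\al$ and $\be$ and to $0$ elsewhere. Its \emph{degree} $\deg_Q\pair{\al,\be}$ is the largest $k$ for which there is a chain $\um^{(0)}\prec^\bb\dots\prec^\bb\um^{(k)}=\pair{\al,\be}$. If exactly one $Q$-simple exponent is $\preceq^\bb\pair{\al,\be}$, it is denoted by $\operatorname{hd}_Q\pair{\al,\be}$.

\begin{lemma}\label{lem:int}
Let $\um$ have weight $\al+\be$. If $\al<\be$ in an adapted order, then $\um<^\bb\pair{\al,\be}$ if and only if $\um$ is supported on $\{\ga\mid\al<\ga<\be\}$. Likewise, $\um\prec^\bb\pair{\al,\be}$ if and only if $\um$ is supported on $\{\ga\mid\al\prec\ga\prec\be\}$. For a suitable adapted order these two sets coincide.
\end{lemma}

\begin{proof}
Suppose $\um<^\bb\pair{\al,\be}$. The first and last differences lie in $\{\al,\be\}$, and they are distinct because the weights agree. So they are $\al$ and $\be$, which is the stated condition. The converse is clear. The last assertion holds for linear extensions of any finite poset, and the second follows from the other two.
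\end{proof}

Let $\al=\rho(i,p)$ and $\be=\rho(j,s)$. The vertices of $\hD$ between these two lie in $\Gamma_Q$. The relations of Proposition~\ref{prop:AR}(iv) express every $\rho(k,u)$ in the basis $\{\rho(k,\xi_k)\}$, so they generate all linear relations among the $\rho(k,u)$. They keep their form under translation and reflection of $u$. By Lemma~\ref{lem:int}, $\deg_Q\pair{\al,\be}$ therefore depends only on $\{i,j\}$ and $|p-s|$, and not on $Q$. By definition, the coefficient of $t^{|p-s|-1}$ in the degree polynomial $\de_{i,j}(t)$ is
\begin{equation}\label{eq:c}
c=\max(\sd_i,\sd_j)\,\deg_Q\pair{\al,\be}.
\end{equation}

\section{$t$-quantized Cartan matrix}\label{sec:cartan}

The $t$-quantized Cartan matrix is $\mathsf C(1,t)=\mathsf C+(t+t^{-1}-2)\,\mathrm{Id}$. The matrix $\tB(t)=\operatorname{diag}(\sd_i)\,\mathsf C(1,t)^{-1}$ is symmetric. Expand $\tB_{i,j}(t)=\sum_u\tb_{i,j}(u)t^u$ at $t=0$. Then $\tb_{i,j}(u)=0$ for $u\le0$, $\tb_{i,j}(1)=\sd_i\delta_{i,j}$, and
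\begin{equation}\label{eq:rec}
\tb_{i,j}(u+1)+\tb_{i,j}(u-1)=-\sum_{k\ne j}\mathsf c_{k,j}\,\tb_{i,k}(u)\qquad(u\ge1).
\end{equation}
In particular $\tb_{i,j}(u)$ vanishes for $u\le d(i,j)$ and is positive for $u=d(i,j)+1$. By \cite{HL15,KO23} we have
\begin{align}
\tb_{i,j}(p-s+1)&=\bigl(\tau^{(\xi_i-p)/2}\varpi_i,\ \rho(j,s)\bigr)&&((i,p),(j,s)\in\hD,\ p-s\ge-1),\label{eq:HL}\\
\tb_{i,j}(\sh\pm u)&=\mp\,\tb_{i,j^*}(u)&&(0\le u\le\sh).\label{eq:per}
\end{align}

Define the \emph{Euler form} of $Q$ by
\[
\ang{\mu,\nu}=\bigl((1-\tau)^{-1}\mu,\nu\bigr).
\]
By Proposition~\ref{prop:AR}(iii), $s_i$ carries the Euler form of $Q$ to that of $s_iQ$. The Euler form of $Q^\rev$ is the transposed form. The next lemma is standard (cf.\ \cite{RS11}).

\begin{lemma}\label{lem:euler}\hfill
\bnum
\item $\ang{\mu,\nu}+\ang{\nu,\mu}=(\mu,\nu)$ and $\ang{\nu,\mu}=-\ang{\tau\mu,\nu}$. In particular $\ang{\be,\be}=\sd_\be$ for a root $\be$.
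\item $\ang{\al_k,\al_l}$ equals $(\al_k,\al_l)$ if $l\lhd k$, and $0$ if $k\lhd l$.
\item For $\al\in\Phi^+$ and $\mu$ in the root lattice, $\sd_\al$ divides $\ang{\al,\mu}$ and $\ang{\mu,\al}$.
\item If $\al<\be$ in an adapted order, then $\ang{\al,\be}\ge0\ge\ang{\be,\al}$. Hence, for distinct positive roots, each of $\ang{\al,\be}>0$ and $\ang{\be,\al}<0$ implies $\al\prec\be$.
\item If $\al=\rho(i,p)$ and $\be=\rho(j,s)$ for distinct vertices of $\hD$ with $p\ge s$, then
\[
\ang{\al,\be}=\tb_{i,j}(p-s+1),\qquad \ang{\be,\al}=-\tb_{i,j}(p-s-1).
\]
\ee
\end{lemma}

\begin{proof}
(i) The adjoint of $(1-\tau)^{-1}$ is $(1-\tau^{-1})^{-1}=1-(1-\tau)^{-1}=-\tau(1-\tau)^{-1}$.

(ii) The root $(1-\tau)\varpi_k$ is $\bigl(\prod_{l\lhd k}s_l\bigr)\al_k$. Telescoping gives $\al_k=(1-\tau)\bigl(\varpi_k+\sum_{l\lhd k}\mathsf c_{l,k}\varpi_l\bigr)$.

(iii), (iv) Reflect at the sources that precede $\al$ in the adapted expression. This reduces us to $\al=\al_i=(1-\tau)\varpi_i$ with $i$ a source, and later roots stay positive. Now
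\begin{equation}\label{eq:source}
\ang{\al_i,\mu}=(\varpi_i,\mu),\qquad\ang{\mu,\al_i}=-(\varpi_i,s_i\mu),
\end{equation}
and both claims follow.

(v) The first equality is \eqref{eq:HL}. For $p>s$ the second follows from \eqref{eq:HL} and (i), since $\tau\al=\rho(i,p-2)$. For $p=s$ it reads $\tb_{j,i}(1)=0$.
\end{proof}

Call an exponent \emph{rigid} if $\ang{\be,\ga}\ge0$ for all $\be,\ga$ in its support.

\begin{lemma}\label{lem:rigid}
There is at most one rigid exponent of each weight.
\end{lemma}

\begin{proof}
Suppose there are two, and remove their common part. We get nonzero rigid exponents $\um,\um'$ with disjoint supports and the same weight $\mu$. Let $\ga$ be the first root of the two supports in an adapted order, say $m_\ga>0$. Computing with $\um$ gives $\ang{\mu,\ga}\ge\sd_\ga$. Computing with $\um'$ gives $\ang{\mu,\ga}\le0$, a contradiction.
\end{proof}

\section{Quiver Hecke algebras and R-matrices}\label{sec:R}

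\subsection{Affinization and R-matrices}
Let $R(\mu)$, for $\mu\in\sum_i\Z_{\ge0}\al_i$, be the quiver Hecke algebras of $\g$ over a field $\kk$ \cite{KL09,KL11,R08}. An $R(\mu)$-module is said to have weight $\mu$. We write $q$ for the grading shift, $\circ$ for convolution, and $M\hconv N$ for the head of $M\circ N$. For weights $\mu,\nu$, duality satisfies $(M\circ N)^\star\simeq q^{(\mu,\nu)}N^\star\circ M^\star$. Each simple module has a unique self-dual shift.

A simple module $M$ is \emph{affreal} if $M\circ M$ is simple and $M$ has an affinization $(\hM,z)$ in the sense of \cite{KP18}. In particular, $z$ is an endomorphism of positive degree, $\hM$ is free of finite rank over $\kk[z]$, and $\hM/z\hM\simeq M$.

\begin{proposition}[{\cite[\S2]{KP18}, \cite[\S3]{KKOP21}}]\label{prop:R}
Let $M$ be affreal of weight $\mu$, and let $N$ be simple of weight $\nu$.
\bnum
\item Up to scalars there is a unique nonzero homogeneous map $\rr_{M,N}\colon M\circ N\to N\circ M$. Its image is simple, and is both the head of $M\circ N$ and the socle of $N\circ M$. The same holds for $\rr_{N,M}$. One sets $\La(M,N)=\deg\rr_{M,N}$ and
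\[
\tLa(M,N)=\tfrac12\bigl(\La(M,N)+(\mu,\nu)\bigr),\qquad\de(M,N)=\tfrac12\bigl(\La(M,N)+\La(N,M)\bigr).
\]
\item $\rr_{M,N}$ is the reduction modulo $z$ of an injective $\kk[z]$-linear homomorphism $R^{\rm norm}\colon q^{\La(M,N)}\hM\circ N\to N\circ\hM$.
\item $\tLa(M,N)\ge0$. If $M$ and $N$ are self-dual, so is $q^{\tLa(M,N)}M\hconv N$.
\item $\La(M,M\hconv N)=\La(M,N)$ and $\La(N\hconv M,M)=\La(N,M)$.
\item If $N$ is a subquotient of a product $N_1\circ\dots\circ N_k$ of simple modules, then $\La(M,N)\le\sum_a\La(M,N_a)$ and $\La(N,M)\le\sum_a\La(N_a,M)$. The same then holds for $\tLa$.
\ee
\end{proposition}

We recall the reason for (v) from \cite[\S3.2]{KKKO18}, as it applies in all types. The map $R^{\rm norm}$ is the intertwiner $\hM\circ N\to N\circ\hM$ divided by the highest possible power of $z$. The intertwiner is functorial in $N$, and on a product it is the composite of the intertwiners of the factors. So the exponent of $z$ for $N$ is at least the sum of those for the $N_a$.

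\begin{lemma}\label{lem:coker}
The cokernel $C$ of $R^{\rm norm}$ is finite-dimensional, and $C/zC\simeq\operatorname{Coker}\rr_{M,N}$. In the Grothendieck ring,
\[
(1-q^{\deg z})[C]=[N][M]-q^{\La(M,N)}[M][N].
\]
\end{lemma}

\begin{proof}
The map $R^{\rm norm}$ is an injection between free $\kk[z]$-modules of the same finite rank. By the snake lemma, the kernel and cokernel of $z\colon q^{\deg z}C\to C$ are those of $\rr_{M,N}$.
\end{proof}

\subsection{Generic modules}
For $\mu=\sum\mu_k\al_k$, let $\mathbf i_\mu$ be the word consisting of $\mu_k$ copies of each letter $k$, sorted according to $\lhd$. If $M$ has weight $\mu$, its $\mathbf i_\mu$-weight space is a module over $\bigotimes_kR(\mu_k\al_k)$. This product of nil Hecke algebras has one self-dual simple module $V_\mu$. Its graded dimension is $\prod_k[\mu_k]_k!$, where $[\,\cdot\,]_k$ denotes the symmetric quantum integer in $q^{\sd_k}$. Let
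\[
\chi(M)\in\Z_{\ge0}[q^{\pm1}]
\]
be the graded multiplicity of $V_\mu$ in the $\mathbf i_\mu$-weight space. It is additive on exact sequences. A simple module is \emph{generic} if $\chi(M)\ne0$.

\begin{lemma}\label{lem:chi}\hfill
\bnum
\item If $M,N$ have weights $\mu,\nu$, then $\chi(M\circ N)=q^{-\ang{\mu,\nu}}\chi(M)\chi(N)$.
\item There is exactly one self-dual generic module $L(\mu)$ of weight $\mu$, and $\chi(L(\mu))=1$.
\ee
\end{lemma}

\begin{proof}
(i) The character of $M\circ N$ is the quantum shuffle product of the characters \cite{KL09,KL11}. Subwords of a sorted word are sorted, so only shuffles of $\mathbf i_\mu$ and $\mathbf i_\nu$ contribute. Each letter $k$ of $\mathbf i_\mu$ crosses each letter $l\lhd k$ of $\mathbf i_\nu$, in degree $-(\al_k,\al_l)$. The shuffles of the letters equal to $k$ contribute $q^{-\sd_k\mu_k\nu_k}[\mu_k+\nu_k]_k!/([\mu_k]_k!\,[\nu_k]_k!)$. Now use Lemma~\ref{lem:euler}(i), (ii).

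(ii) Let $P$ be the module induced from $V_\mu$. Then $\chi(P)=1$, so $P$ has exactly one generic composition factor, and $\chi$ of that factor is $1$. By adjunction every generic module is a quotient of a shift of $P$. Finally, $\chi$ of a self-dual module is invariant under $q\mapsto q^{-1}$.
\end{proof}

Thus a convolution product of generic modules has exactly one generic composition factor, counted with multiplicity.

\begin{proposition}\label{prop:lower}
Let $M=L(\mu)$ be affreal and let $N=L(\nu)$. Then $\tLa(M,N)\ge\ang{\mu,\nu}$, with equality if and only if $M\hconv N$ is generic.
\end{proposition}

\begin{proof}
Put $a=\tLa(M,N)-\ang{\mu,\nu}$. Applying $\chi$ to Lemma~\ref{lem:coker} gives
\[
(1-q^{\deg z})\,\chi(C)=q^{-\ang{\nu,\mu}}(1-q^{2a}).
\]
The coefficients of $\chi(C)$ are nonnegative. Hence $a\ge0$, and $a=0$ exactly when $\chi(C)=0$. Since $C$ is filtered by quotients of shifts of $C/zC$, this is equivalent to $\chi(\operatorname{Coker}\rr_{M,N})=0$. That in turn says that the generic factor of $N\circ M$ is the image $M\hconv N$ of $\rr_{M,N}$.
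\end{proof}

\section{Cuspidal modules and $t$-quantized Cartan matrix}\label{sec:cusp}

\subsection{Cuspidal modules}
Fix an adapted expression $s_{i_1}\cdots s_{i_r}$, with order $\be_1<\dots<\be_r$. Identify the Grothendieck ring, tensored with $\Q(q)$, with $U_q^+(\g)$ as in \cite{BKM14}. Let $T_i$ be Lusztig's braid automorphisms.

\begin{theorem}[\cite{McN15,BKM14}; \cite{KP18,KKOP21} for affinizations]\label{thm:cusp}
There are self-dual affreal modules $S(\be_k)$ with classes $(1-q^{2\sd_{\be_k}})\,T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$. They depend only on $Q$. For an exponent $\um$ put
\[
\vec S(\um)=q^{\sum_\be\sd_\be m_\be(m_\be-1)/2}\,S(\be_r)^{\circ m_{\be_r}}\circ\dots\circ S(\be_1)^{\circ m_{\be_1}}.
\]
This module has a self-dual simple head $S(\um)$, and $\um\mapsto S(\um)$ is a bijection onto the self-dual simple modules. The radical of $\vec S(\um)$ has only composition factors $S(\um')$ with $\um'<^\bb\um$.
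\end{theorem}

For $\al<\be$, the modules $S(\al)\circ S(\be)$ and $S(\be)\circ S(\al)$ are dual up to shift. Hence $S(\pair{\al,\be})$ is the socle of the former and occurs in it once. Proposition~\ref{prop:R}(iii) also gives
\begin{equation}\label{eq:zero}
\tLa(S(\be),S(\al))=0\qquad(\al<\be).
\end{equation}

\begin{proposition}\label{prop:generic}
Each weight $\mu$ has a unique rigid exponent $\um^\mu$, and $L(\mu)\simeq S(\um^\mu)$. In particular $S(\be)\simeq L(\be)$ for all $\be\in\Phi^+$. Moreover, $\um^\mu\preceq^\bb\um$ for every $\um$ of weight $\mu$, and $\vec S(\um^\mu)$ is simple.
\end{proposition}

\begin{proof}
Write $L(\mu)=S(\um)$. By Lemma~\ref{lem:chi}, $\chi(\vec S(\um))$ is either $0$ or $q^a$, where
\[
a=-\sum_{\be>\ga}m_\be m_\ga\ang{\be,\ga}.
\]
The head has $\chi=1$, so $a=0$. By Lemma~\ref{lem:euler}(iv) every term of the sum vanishes, and $\um$ is rigid. It is the only rigid exponent of weight $\mu$ by Lemma~\ref{lem:rigid}. A single root is a rigid exponent, so $S(\be)\simeq L(\be)$.

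It follows that every $\vec S(\um)$ of weight $\mu$ has the composition factor $L(\mu)$. Hence $\um^\mu\le^\bb\um$, for every adapted order. Nothing lies below $\um^\mu$, so $\vec S(\um^\mu)$ is simple.
\end{proof}

\subsection{The $\de$-invariant and the head}

\begin{theorem}\label{thm:key}
If $\al<\be$ in an adapted order, then
\[
\tLa(S(\al),S(\be))=\ang{\al,\be},\qquad S(\al)\hconv S(\be)\simeq L(\al+\be),\qquad\de(S(\al),S(\be))=-\ang{\be,\al}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:lower}, the first two assertions are equivalent, and each follows from $\tLa(S(\al),S(\be))\le\ang{\al,\be}$. Fix $\al$ and induct on $\be$. If $S(\al)\circ S(\be)$ is simple, it is generic and we are done. Otherwise its head $H$ differs from its socle $S(\pair{\al,\be})$. So $H\simeq S(\um)$, where $\um$ is supported on $\{\ga\mid\al<\ga<\be\}$ by Lemma~\ref{lem:int}. Proposition~\ref{prop:R}(iv), (v) and the induction hypothesis give
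\begin{align*}
\tLa(S(\al),S(\be))+\sd_\al=\tLa(S(\al),H)&\le\sum_\ga m_\ga\,\tLa(S(\al),S(\ga))\\
&=\ang{\al,\al+\be}=\ang{\al,\be}+\sd_\al .
\end{align*}
This is the required inequality. Finally, by \eqref{eq:zero}, $\de(S(\al),S(\be))=\ang{\al,\be}-(\al,\be)=-\ang{\be,\al}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}, {\rm(a)}, {\rm(c)} and {\rm(d)}]
Both sides of \eqref{eq:main} are symmetric, and vanish for $\al=\be$. So let $\al\ne\be$ and $p\ge s$. Some adapted order has $\al<\be$, and \eqref{eq:main} follows from Theorem~\ref{thm:key} and Lemma~\ref{lem:euler}(v).

By Proposition~\ref{prop:generic}, $\um^{\al+\be}$ is the only $Q$-simple exponent of its weight and lies below all the others. So it is $\operatorname{hd}_Q\pair{\al,\be}$, and $S(\al)\hconv S(\be)\simeq\vec S(\um^{\al+\be})$. Any two roots of its support form a rigid exponent, so their cuspidal modules have a simple product. This proves (a).

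If $c=0$, the pair itself is $\um^{\al+\be}$, which gives (d). If $c=\max(\sd_i,\sd_j)$, then by \eqref{eq:c} the only exponent $\prec^\bb\pair{\al,\be}$ is $\um^{\al+\be}$. Use the last adapted order of Lemma~\ref{lem:int}. The composition factors are then $S(\pair{\al,\be})$ and $L(\al+\be)$, and each occurs once. This gives (c).
\end{proof}

\section{Composition length}\label{sec:length}

In this section $\pair{\al,\be}$ is a pair with $\al=\rho(i,p)$ and $\be=\rho(j,s)$. Put
\[
e=-\ang{\be,\al}=\de(S(\al),S(\be)).
\]
This is a multiple of $\max(\sd_\al,\sd_\be)$. If $e=0$, the pair is rigid, so its degree is $0$ and $\ell=1$. We assume $e>0$ from now on. Then $\al\prec\be$, and $K=S(\pair{\al,\be})$ and $L=L(\al+\be)$ are distinct composition factors of $S(\al)\circ S(\be)$.

We may replace $(Q,\al,\be)$ by $(Q^\rev,\be,\al)$; we call this \emph{reversal}. It preserves $e$ and the degree. It also preserves $\ell$. Indeed, the automorphism of $R(\mu)$ that reverses words \cite{KL09} reverses convolution products, and it takes the generic modules of $Q$ to those of $Q^\rev$.

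Call the pair \emph{special} if $\g$ is of type $G_2$, both roots are short and $e>1$. By Appendix~\ref{app}, this means $p-s=4$ and $e=2$. To compute the degree we may take $\al=\al_1$ and $\be=\al_1+\al_2$. The roots between them are $3\al_1+\al_2$, $2\al_1+\al_2$ and $3\al_1+2\al_2$. So a special pair has degree $1$, and $\ell=2$.

\subsection{A third composition factor}

\begin{lemma}\label{lem:gamma}
Suppose $e>\max(\sd_\al,\sd_\be)$ and the pair is not special. After a reversal if necessary, $\sd_\al\ge\sd_\be$ and some $\ga\in\Phi$ satisfies
\[
\ang{\be,\ga}=0<\ang{\ga,\be},\qquad 0<-\ang{\ga,\al}<e.
\]
\end{lemma}

\begin{proof}
Arrange that $\sd_\al\ge\sd_\be$, and put $\ga_k=\rho(k,s+d(j,k))$. Then $\ga_j=\be$, and for $k\ne j$ the root $\ga_k$ satisfies the first condition by Lemma~\ref{lem:euler}(v). Since $k\mapsto s+d(j,k)$ is a height function, Proposition~\ref{prop:AR}(iii) gives a Weyl group element $w$ with $\ga_k=(1-\tau)w\varpi_k$ for all $k$. Expand the coroot $-w^{-1}\al/\sd_\al$ as $\sum_kn_k\al_k/\sd_k$. Then $-\ang{\ga_k,\al}=\sd_\al n_k$. In particular $n_j=e/\sd_\al\ge2$, so this coroot is positive. It suffices to find $k$ with $0<n_k<n_j$.

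In any finite root system, a positive root has some coefficient equal to $1$, unless it is the highest root of $E_8$, $F_4$ or $G_2$. In those three cases the smallest coefficient is $2$. So $k$ exists unless our coroot is the highest one in one of these types and $n_j=2$. Then $\al$ is short, hence so is $\be$, and $e=2$. As the pair is not special, $j\in\{1,8\}$ in type $E_8$, or $j=4$ in type $F_4$. In this case apply reversal, which exchanges $i$ and $j$. If the argument failed again, $i$ would also be one of these vertices. Appendix~\ref{app} would then give $e\le1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:long}
If $e>\max(\sd_\al,\sd_\be)$ and the pair is not special, then $\ell>2$.
\end{proposition}

\begin{proof}
Take $\ga$ as in Lemma~\ref{lem:gamma}. We first reduce to the case where $\al$ is the first root of an adapted order. We claim that $\ell=2$ if and only if
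\begin{equation}\label{eq:comm}
[S(\al)][S(\be)]-q^{-(\al,\be)}[S(\be)][S(\al)]\in\Q(q)\,[L].
\end{equation}
If $\ell=2$, then $[S(\be)][S(\al)]=[K]+q^a[L]$ for some $a$, and \eqref{eq:comm} follows by duality. Conversely, assume \eqref{eq:comm} and apply Lemma~\ref{lem:coker} to $M=S(\be)$, $N=S(\al)$. By \eqref{eq:zero}, every composition factor of $C$ is $L$. The same then holds for $C/zC\simeq(S(\al)\circ S(\be))/K$. Since $L$ occurs only once, $\ell=2$.

Now $[L]$ is, up to a power of $q$, the product of the classes $[S(\zeta)]$ prescribed by $\um^{\al+\be}$, and these roots $\zeta$ lie between $\al$ and $\be$. If the first root $\al_{i_1}$ is not $\al$, then $T_{i_1}^{-1}$ turns \eqref{eq:comm} into the same condition for $s_{i_1}Q$ and $\pair{s_{i_1}\al,s_{i_1}\be}$. The Euler form is preserved. Repeating this, we may assume that $\al$ is the first root.

By Lemma~\ref{lem:gamma} and \eqref{eq:roots}, $\ang{\ga,\be}=(\ga,\be)=\max(\sd_\ga,\sd_\be)$. So $\eta=\be-\ga$ is a root. Both $\ang{\ga,\al}$ and $\ang{\eta,\al}$ are negative. By \eqref{eq:source}, each of $\ga,\eta$ is positive or equal to $-\al$. The second option is excluded, because $\ang{\be,\ga}=0$ and $\ang{\be,\eta}=\sd_\be$, whereas $\ang{\be,-\al}=e$. Since $\ang{\eta,\ga}=-\sd_\ga$, we get $\al\prec\ga\prec\eta$.

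By Theorem~\ref{thm:key}, $S(\be)$ is the socle of $S(\eta)\circ S(\ga)$, and we have maps
\[
S(\al)\circ S(\be)\hookrightarrow S(\al)\circ S(\eta)\circ S(\ga)\twoheadrightarrow L(\al+\eta)\circ S(\ga).
\]
Such a composite of nonzero maps is nonzero when the middle factor, here $S(\eta)$, is simple \cite[Corollary~3.11]{KKKO15}. Hence the simple socle $X\simeq S(\ga)\hconv L(\al+\eta)$ of the target is a composition factor of $S(\al)\circ S(\be)$. It remains to see that $X$ is neither $L$ nor $K$.

By Lemma~\ref{lem:euler}(iii), $-\ang{\ga,\al}\ge\max(\sd_\ga,\sd_\al)\ge\ang{\ga,\be}$. Thus $\ang{\ga,\al+\eta}\le-\sd_\ga<0$. As $\tLa\ge0$, Proposition~\ref{prop:lower} shows that $X$ is not generic.

The pair $\pair{\al,\eta}$ is not rigid, so $\um^{\al+\eta}$ is supported after $\al$. By Proposition~\ref{prop:R}(v) and \eqref{eq:zero}, $\tLa(X,S(\al))\le0$. But $\tLa(K,S(\al))=\sd_\al$ by Proposition~\ref{prop:R}(iv). So $X\not\simeq K$.
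\end{proof}

\subsection{Pairs of degree one}
Write $\ga\perp\zeta$ if $\ang{\ga,\zeta}=\ang{\zeta,\ga}=0$.

\begin{lemma}\label{lem:perp}
Suppose $e=\sd_\al\ge\sd_\be$, and let $\um\prec^\bb\pair{\al,\be}$ be non-rigid. Then the support of $\um$ contains a root $\ga\perp\al$. If $\sd_\al=\sd_\be$, it contains roots $\ga\prec\eta$ with $\ga\perp\al$, $\eta\perp\be$ and $\ang{\al,\eta}>0$.
\end{lemma}

\begin{proof}
Put $\mu=\al+\be$. All roots $\zeta$ below belong to the support of $\um$. We have $\ang{\mu,\al}=0$ and $\ang{\be,\mu}=\sd_\be-\sd_\al$. By Lemma~\ref{lem:euler}(iv), every $\ang{\zeta,\al}$ is $0$, and the integers $c_\zeta=-\ang{\be,\zeta}\ge0$ satisfy $\sum m_\zeta c_\zeta=\sd_\al-\sd_\be$. Therefore
\[
\ang{\mu,\zeta}=\ang{\al,\zeta}-c_\zeta=(\al,\zeta)-c_\zeta,\qquad\ang{\zeta,\mu}=\ang{\zeta,\be}=(\be,\zeta)+c_\zeta .
\]

Suppose $\sd_\al=\sd_\be$. Then all $c_\zeta$ vanish, and by \eqref{eq:roots} both $\ang{\mu,\zeta}$ and $\ang{\zeta,\mu}$ lie in $\{0,\max(\sd_\zeta,e)\}$. Let $\Sigma$ be the set of roots in the support that fail to be $\perp$ to some other root in the support. It is nonempty because $\um$ is not rigid. Take $\ga$ minimal in $(\Sigma,\prec)$. Then $\ang{\ga,\zeta}\ge0\ge\ang{\zeta,\ga}$ for all $\zeta\ne\ga$, and not all of these vanish. So $\ang{\ga,\mu}>\ang{\mu,\ga}$, which forces $\ang{\al,\ga}=\ang{\mu,\ga}=0$. In the same way, a maximal $\eta\in\Sigma$ with $\eta\succeq\ga$ satisfies $\ang{\al,\eta}>0=\ang{\eta,\be}$. In particular $\eta\ne\ga$.

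Suppose $\sd_\al>\sd_\be=1$. In an adapted order, let $\ga$ be the first root of the support with $\ang{\zeta,\ga}<0$ for some $\zeta$. If $\zeta\le\ga$, then $\ang{\zeta,\cdot}$ is nonnegative on the whole support, and $\ang{\zeta,\mu-\zeta}\le c_\zeta$ by \eqref{eq:roots}. Hence $\ang{\zeta,\ga}\le c_\zeta$ for $\zeta<\ga$, and $\sd_\ga\le c_\ga$ if $m_\ga\ge2$. The roots after $\ga$ contribute at most $-\sd_\ga$ to $\ang{\mu,\ga}$. Thus
\[
\ang{\al,\ga}=c_\ga+\ang{\mu,\ga}\le c_\ga+\sum_{\zeta<\ga}m_\zeta c_\zeta+(m_\ga-1)\sd_\ga\le\sum_{\zeta\le\ga}m_\zeta c_\zeta<\sd_\al .
\]
The left side is a nonnegative multiple of $\sd_\al$, so it is $0$.
\end{proof}

\begin{proposition}\label{prop:one}
If $\g$ is not of type $E_7$ or $E_8$ and $e=\max(\sd_\al,\sd_\be)$, then $\deg_Q\pair{\al,\be}=1$.
\end{proposition}

\begin{proof}
By reversal assume $\sd_\al\ge\sd_\be$. If the degree exceeds $1$, some non-rigid exponent lies below the pair, and Lemma~\ref{lem:perp} applies. Put $v=p-s$. Write $\ga=\rho(k,p-u)$ and, if $\sd_\al=\sd_\be$, also $\eta=\rho(l,p-u')$.

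The description of $\Gamma_Q$ gives $v<\sh+d(i^*,j)$. By \eqref{eq:per}, $\tb_{i,j}$ vanishes within distance $d(i^*,j)$ of $\sh$. As $\tb_{i,j}(v-1)=e\ne0$, we get
\begin{equation}\label{eq:v}
v\le\sh-d(i^*,j).
\end{equation}
Call $x$ a \emph{gap} for $(i,k)$ if $x\equiv d(i,k)\bmod2$, $d(i,k)\le x\le\sh-d(i^*,k)$ and $\tb_{i,k}(x\pm1)=0$. By Lemma~\ref{lem:euler}(v), \eqref{eq:v} and the triangle inequality, $u$ is a gap for $(i,k)$, and $v-u'$ is a gap for $(l,j)$. A gap amounts to two consecutive missing terms between the lowest and highest terms of the polynomial $\tde_{i,k}(t)$ in Appendix~\ref{app}. Types $A_n$, $F_4$ and $G_2$ have no gaps, which settles them.

In type $E_6$, gaps occur only for $i,k\in\{1,6\}$, and equal $4$ or $8$. So $i,j\in\{1,6\}$ and $v>u+(v-u')\ge8$. Then $\tb_{i,j}(v-1)\ne0$ forces $j=i^*$ and $v=\sh$. This means $\be=-\al$, which is absurd.

In types $B_n$, $C_n$ and $D_{n+1}$ we have $\sh=2n$. A gap $x$ for $(i,k)$ requires $i,k<n$ and $x\ge i+k+2$. If $\sd_\al>\sd_\be$, then $j=n$, and $v\ge u+n-k\ge n+i+2$, contrary to \eqref{eq:v}. If $\sd_\al=\sd_\be$, then $i,j,k,l<n$ and $u'\ge u+|k-l|\ge i+l+2$. Since $\tb_{i,l}(u'+1)=\ang{\al,\eta}>0$, the formula for $\tde_{i,l}(t)$ forces $u'\ge2n-i-l$. Then $v\ge u'+j+l+2\ge2n-i+j+2$, again contrary to \eqref{eq:v}.
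\end{proof}

\begin{proof}[Proof of {\rm(b)} and {\rm(e)}]
In (b) the degree is at least $2$. So $e>0$ and the pair is not special, and $e>\max(\sd_\al,\sd_\be)$ by Proposition~\ref{prop:one}. Proposition~\ref{prop:long} gives $\ell>2$.

For (e), it remains to show that $e=\max(\sd_\al,\sd_\be)$ implies $\ell=2$. Outside $E_7$ and $E_8$ this follows from Proposition~\ref{prop:one} and (c). In those two types $R$ is isomorphic to a symmetric quiver Hecke algebra. There, two real simple modules with $\de=1$ have a product of length two \cite[Proposition~3.2.17]{KKKO18}.
\end{proof}

\subsection{$E_7$ and $E_8$ cases}

\begin{example}\label{ex:E7}
In type $E_7$ take $\xi_k=-d(6,k)$, so that $\tau=s_6s_7s_5s_4s_2s_3s_1$. Write $a_1\cdots a_7$ for $\sum a_k\al_k$. Applying $\tau$ repeatedly gives
\[
\begin{array}{c|l}
\rho(6,0),\rho(6,-2),\dots&0000010,\ 0000111,\ 0001100,\ 0112110,\\
&1122221,\ 1112211,\ 0112100,\ \dots\\ \hline
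\rho(7,-1),\rho(7,-3),\dots&0000011,\ 0000100,\ 0001000,\ 0111110,\ \dots
\end{array}
\]
Consider the four roots
\[
\al=\rho(6,0)\ \prec\ \al'=\rho(7,-5)\ \prec\ \be'=\rho(7,-7)\ \prec\ \be=\rho(6,-12).
\]
Thus $\al=\al_6$ and $\be=\al_2+\al_3+2\al_4+\al_5$. Both $\al+\be$ and $\al'+\be'$ equal the root $\ga=0112110$. By Lemma~\ref{lem:int},
\[
\ga\prec^\bb\pair{\al',\be'}\prec^\bb\pair{\al,\be},
\]
so $c\ge2>\max(\sd_6,\sd_6)$. However $e=-\ang{\be,\al_6}=1$ by Lemma~\ref{lem:euler}(ii), and so $\ell=2$.

The same roots work in type $E_8$ with $\xi_k=-d(6,k)$. Its Euler form restricts to that of $E_7$. Each covering relation $\zeta\prec\zeta'$ in $E_7$ has $\ang{\zeta,\zeta'}>0$ by Lemma~\ref{lem:euler}(v), so it remains a relation in $E_8$.
\end{example}

\subsection{Ending remark}
Applying $\chi$ to \eqref{eq:comm} identifies the scalar. Whenever $\ell=2$,
\[
[S(\al)][S(\be)]-q^{-(\al,\be)}[S(\be)][S(\al)]=q^{-\ang{\al,\be}}(1-q^{2e})\,[L(\al+\be)].
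\]
For adapted orders, this extends the relation of \cite{BKM14} for minimal pairs.

\appendix
\section{The polynomials $\tde_{i,j}(t)$}\label{app}

Put $\tde_{i,j}=\sum_{u=1}^{\sh-1}\tb_{i,j}(u)t^u$, so that $\tde_{i,j}=\tde_{j,i}=\tde_{i^*,j^*}$. Its lowest and highest exponents are $d(i,j)+1$ and $\sh-d(i^*,j)-1$. The values below are known (see \cite{Fuj22,KO23}) and can be checked from \eqref{eq:rec}.

\smallskip\noindent
\emph{Type $A_n$.} $\tde_{i,j}=\sum_{a=1}^{\min(i,j,n+1-i,n+1-j)}t^{|i-j|+2a-1}$.

\smallskip\noindent
\emph{Types $B_n$, $C_n$, $D_{n+1}$.} In type $D_{n+1}$, $\tde_{n,n}=t+t^5+\cdots$ and $\tde_{n,n+1}=t^3+t^7+\cdots$, with all exponents below $2n$. Except for these entries and $\tde_{n+1,n+1}=\tde_{n,n}$,
\[
\tde_{i,j}=\max(\sd_i,\sd_j)\sum_{a=1}^{\min(i,j)}\bigl(t^{d(i,j)+2a-1}+\epsilon\,t^{2n-i-j+2a-1}\bigr),
\]
where $\epsilon=1$ if $i,j<n$, and $\epsilon=0$ otherwise.

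\smallskip\noindent
\emph{Type $E_6$.}
\begin{align*}
&\tde_{1,1}=t+t^7,&&\tde_{1,6}=t^5+t^{11},\\
&\tde_{1,3}=t^2+t^6+t^8,&&\tde_{1,5}=t^4+t^6+t^{10},\\
&\tde_{1,2}=t^4+t^8,&&\tde_{1,4}=\tde_{2,3}=t^3+t^5+t^7+t^9,\\
&\tde_{2,2}=t+t^5+t^7+t^{11},&&\tde_{2,4}=t^2+t^4+2t^6+t^8+t^{10},\\
&\tde_{3,3}=t+t^3+t^5+2t^7+t^9,&&\tde_{3,5}=t^3+2t^5+t^7+t^9+t^{11},\\
&\tde_{3,4}=t^2+2t^4+2t^6+2t^8+t^{10},&&\tde_{4,4}=t+2t^3+3t^5+3t^7+2t^9+t^{11}.
\end{align*}

\noindent
\emph{Type $F_4$.}
\begin{align*}
&\tde_{1,1}=2\tde_{4,4}=2(t+t^5+t^7+t^{11}),\qquad\tde_{1,4}=2(t^4+t^8),\\
&\tde_{1,2}=2\tde_{3,4}=2(t^2+t^4+2t^6+t^8+t^{10}),\qquad\tde_{1,3}=\tde_{2,4}=2(t^3+t^5+t^7+t^9),\\
&\tde_{2,2}=2\tde_{3,3}=2(t+2t^3+3t^5+3t^7+2t^9+t^{11}),\\
&\tde_{2,3}=2(t^2+2t^4+2t^6+2t^8+t^{10}).
\end{align*}

\noindent
\emph{Type $G_2$.} $\tde_{2,2}=3\tde_{1,1}=3(t+2t^3+t^5)$ and $\tde_{1,2}=3(t^2+t^4)$.

\smallskip\noindent
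\emph{Type $E_8$.} Only three entries are used:
\begin{gather*}
\tde_{1,1}=t+t^7+t^{11}+t^{13}+t^{17}+t^{19}+t^{23}+t^{29},\\
\tde_{1,8}=t^7+t^{13}+t^{17}+t^{23},\qquad\tde_{8,8}=t+t^{11}+t^{19}+t^{29}.
\end{gather*}

\end{document}
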